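\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{example}[theo]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\wdim}{\operatorname{wdim}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
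\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fF}{\mathfrak F}

\title{Categorical resolutions of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which DG algebras have a categorical resolution of finite
type, over any field that is not algebraic over a finite field. They are
the DG algebras which have, over some finitely generated subfield, a
recursively presented model whose diagonal is finitely built from external
tensor products. This is an analogue of Higman's embedding theorem for full
embeddings of DG categories. Over an infinite finitely generated field, one
resolution serves all such algebras of bounded dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lunts [Lu] defined a categorical resolution of a DG algebra $A$ to be a
smooth DG algebra $B$ with a bimodule that embeds $\Perf(A)$ into $D(B)$.
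Smoothness alone does not make $B$ a finite object: a field of rational
functions is smooth. The noncommutative counterpart of a smooth variety is a
DG algebra of {\it finite type}, i.e. a homotopically finitely presented one
[TV]. So we say that a resolution is of finite type if $B$ is of finite type
and perfect modules go to perfect modules (Definition \ref{def}).

Resolutions have so far been constructed one class at a time. Schemes were
treated by Lunts [Lu] and, using Hironaka's theorem, by Kuznetsov and Lunts
[KL]. Finite dimensional DG algebras were treated by Orlov [Or2]. Efimov
proved that in characteristic zero the resolving algebra of [Lu] is of
finite type [Ef1]. He also found a proper DG algebra with no smooth and
proper resolution [Ef2]. These results leave open the question of which DG
algebras can be resolved.

We answer this question for resolutions of finite type. There are two
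obstructions. The first is homological: the diagonal bimodule of $A$ must be
finitely built from tensor products of left and right modules, which need
not be perfect. The number of cones required is the {\it weak diagonal
dimension} of $A$. The second is logical: $A$ must have a presentation,
possibly infinite, which is listed by an algorithm. We prove that there are
no other obstructions (Theorem \ref{main}):

\smallskip
{\it Assume that $k$ is not algebraic over a finite field. A DG $k$-algebra
has a categorical resolution of finite type if and only if it comes from a
recursively presented DG algebra of finite weak diagonal dimension over a
finitely generated subfield of $k$.}
\smallskip

No properness, boundedness or noetherian hypothesis is needed. Moreover, the
resolution can be chosen independently of $A$. Namely, if $k$ is also
finitely generated, then for each $n$ there are a smooth projective variety
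$Z_n$ and one complex $S_n$ on it such that $D^b(\mathrm{coh}\,Z_n)/S_n$
resolves every recursively presented DG algebra of dimension at most $n$.

The model for the theorem is Higman's description of the finitely generated
subgroups of finitely presented groups [Hi], recently extended to higher
finiteness properties in [BM], [OA]. Belyaev proved a version for
subalgebras of finitely presented algebras [Be]. For a resolution a
subalgebra is not enough: $A$ has to be the entire derived endomorphism
algebra of an object. The closest earlier results of this kind concern
finite presentations. Neeman, Ranicki and Schofield realized finitely
presented algebras, up to Morita equivalence, as universal localizations of
finite dimensional ones [NRS]. Efimov realized finite cell DG algebras as
quotients of categories with a full exceptional collection (see [LS],
Section 2).

The proof has three steps. In Section 3 we show that an algebra of finite
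dimension is approximated by categories with boundedly many layers of cells,
in analogy with Wall's theory of dimension for CW complexes [Wa]. In
Subsection 5.1 we use the Breen--Deligne resolution to cut the attaching
data of a layer into pieces of finitely many shapes. In Subsection 5.2 we
use Matiyasevich's theorem to impose a recursively enumerable family of
relations of one shape by killing one object. (The use of Diophantine sets
for this purpose goes back to Valiev's proof of Higman's theorem, see [LSc],
Chapter IV.) The steps are combined in Section 6.

\section{DG categories, cells, quotients}

Here we fix the terminology. DG categories are small and linear over a field
$k$, and modules are right DG modules.

\subsection{Embeddings and quotients}
As in [Lu], $\langle E\rangle_n$ consists of the direct summands of $n$-fold
extensions of finite sums of shifts of $E$. We write $\tw C$ for the DG
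category of finite twisted complexes over $C$. Direct summands are not
added.

By a {\it functor} $C\to C'$ we mean a quasi-functor $C\to\tw C'$. It
extends to a sum preserving functor $D(C)\to D(C')$, whose right adjoint is
denoted by $\Res$. A functor is an {\it embedding} if it is full and
faithful on cohomology, and an {\it equivalence} if it induces a
quasi-equivalence $\tw C\to\tw C'$. Homotopy colimits are taken with respect
to these equivalences. For a set $S$ of objects of $\tw C$ we denote by
$C/S$ the DG quotient of $\tw C$ [Dr].

\begin{lemma}\label{quot}
a) Let $c,c'\in\tw C$. Let $c'\to L$ be a morphism in $D(C)$ whose cone is
in the localizing subcategory generated by $S$, and assume that
$\RHom(S,L)=0$. Then $\Hom_{C/S}(c,c')\simeq\RHom(c,L)$.

b) An embedding $C\to C'$ induces an embedding $C/S\to C'/S$.

c) A homotopy pushout of an embedding is an embedding.
\end{lemma}

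\begin{proof}
Part a) is the usual description of $D(C/S)$ as a localization of $D(C)$.
Part b) holds because Drinfeld's complex $\Hom_{C/S}(c,c')$ involves only
$c$, $c'$ and the objects of $S$. For c), let $i:C\to C'$ be an embedding
and $C\to C''$ a functor. The derived category of the pushout is the
homotopy fiber product $D(C'')\times_{D(C)}D(C')$ along the restriction
functors. Its projection to $D(C'')$ has the left adjoint
$M\mapsto(M,i\Res M)$, which is full and faithful.
\end{proof}

\subsection{Cells}
To {\it attach a cell} along a closed homogeneous morphism $f:x\to y$ is to
adjoin freely a morphism $h:x\to y$ with $dh=f$. A family of cells attached
simultaneously is a {\it layer}. A DG category has {\it length} $\le\ell$ if
it is obtained from a discrete one (only scalar endomorphisms and no other
morphisms) by attaching $\ell$ layers. It is a {\it finite cell category} if
in addition there are finitely many objects and cells. We also attach cells
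between objects of $\tw C$. Such a cell is a finite matrix of cells between
objects of $C$.

Let $P$ have length $\le\ell$ and let $\Phi,\Psi:P\to C$ be functors. A
homotopy coherent natural transformation $\Phi\to\Psi$ is freely adjoined to
$C$ by attaching one cell for each object and each cell of $P$, in $\ell+1$
layers. Killing the cones of its components then gives the homotopy
coequalizer of $\Phi$ and $\Psi$. We refer to this as the {\it cylinder
construction}. The homotopy coequalizer of the identity and an endofunctor
$\phi$ is the {\it mapping torus} of $\phi$. It is the orbit category of the
colimit along $\phi$, so its complexes of morphisms are
\begin{equation}\label{torus}
\bigoplus_{j\in\bbZ}\hocolim_m\Hom(\phi^ma,\phi^{m+j}b).
\end{equation}

A DG category $T$ is {\it directed} if it has finitely many objects
$t_1,\dots,t_\ell$, finite dimensional complexes of morphisms,
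$\End(t_i)=k$, and $\Hom(t_i,t_j)=0$ for $i>j$.

Let $\fF$ be the class of DG categories equivalent to a finite cell
category. It contains the directed categories (take the cobar-bar
resolution). It is closed under quotients by finite sets and, by the
cylinder construction, under homotopy pushouts and mapping tori. It is also
closed under tensor products. Indeed, tensor products preserve homotopy
pushouts in each variable, which reduces the claim to directed categories.

For a family $M_i\in\tw C$ let $C[M_i]$ be the category $C$ with new objects
$z_i$, where
$$\Hom(c,z_i)=\Hom(c,M_i),\qquad\End(z_i)=k,$$
and there are no other new morphisms. Equivalently, we adjoin freely the
objects $z_i$ and closed morphisms $M_i\to z_i$.

\begin{lemma}\label{ext}
a) We have $(C/S)[M_i]\simeq C[M_i]/S$. An embedding $C\to C'$ induces an
embedding $C[M_i]\to C'[M_i]$.

b) The result of attaching a layer along morphisms $f_i:x_i\to y_i$ of
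degree zero is equivalent to the quotient of $C[\Cone f_i]$ by the cones of
the compositions $y_i\to\Cone f_i\to z_i$. In particular, attaching a layer
preserves embeddings.

c) {\rm (Efimov)} Every member of $\fF$ is equivalent to $T/S$, with $T$
directed and $S$ finite. Any finitely many of its objects may be assumed to
be objects of $T$.
\end{lemma}

\begin{proof}
Part a) is immediate. A closed morphism $\Cone f_i\to z_i$ consists of a
closed morphism $u_i:y_i\to z_i$ and a cell along $u_if_i$. Adjoining $z_i$
and $u_i$ and then inverting $u_i$ does not change the category up to
equivalence. This proves b). Part c) follows from a) and b) by induction on
the number of cells, since $T[M]$ is directed whenever $T$ is. To make $M$
an object of $T$, replace $T$ by $T[M]$ and add $\Cone(M\to z)$ to $S$.
\end{proof}

\subsection{Recursive DG categories}
In this subsection $k$ is finitely generated over its prime field, so that
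one can compute in $k$. A DG category is {\it recursively presented} if it
is obtained from a discrete one by successively attaching cells, and an
algorithm lists the objects and the cells with their degrees and
differentials. We use the same term for any quasi-equivalent category.

For example, suppose that the objects and homogeneous morphisms of $C$ are
coded by recursively enumerable sets, the operations are computable, and
equality is recursively enumerable. Then $C$ is recursively presented: one
builds a resolution by attaching a cell for every pair consisting of a cycle
already constructed and a primitive of its image in $C$.

A family of objects or morphisms is {\it recursive} if an algorithm lists
it. A functor is {\it recursive} if its values on objects and cells are
computable. A functor out of a finite cell category is given by finite data,
hence is recursive.

A recursive functor can be lifted through a recursive equivalence. Indeed,
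one chooses the lift and the homotopy one object or cell at a time. A
suitable choice exists whatever the previous choices were, and it is found
by enumeration. Thus recursive equivalences have recursive inverses. We use
this without further mention.

\begin{defi}
A DG category is {\rm benign} if it is recursively presented and has a
recursive embedding into a finite cell category.
\end{defi}

The word is borrowed from [Hi]. By Lemma \ref{quot}b), the quotient of a
benign category by a finite set is benign.

\section{DG algebras of finite weak diagonal dimension}

\begin{defi}
The {\rm weak diagonal dimension} $\wdim A$ of a DG algebra $A$ is the least
$n$ such that $A\in\langle M'\otimes M\rangle_{n+1}$ in
$D(A^{\op}\otimes A)$ for some left module $M'$ and some right module $M$.
\end{defi}

If $M'$ and $M$ are required to be perfect, one gets the diagonal dimension
of [BF], [EL], which is finite exactly for smooth algebras.

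\begin{example}\label{dimex}
a) An ordinary algebra of projective dimension $n$ as a bimodule has
$\wdim\le n$.

b) Let $X$ be a separated scheme of finite type over a perfect field, and
let $A$ be the endomorphism DG algebra of a compact generator of $D(X)$.
Then $\wdim A<\infty$, because $D^b(\mathrm{coh}(X\times X))$ is classically
generated by an external product {\rm([Lu], Corollary 6.16)}. If $X$ is
smooth and quasi-projective over any field, truncating a resolution of the
diagonal gives $\wdim A\le2\dim X$ {\rm([Rou], [BF])}.

c) The algebra $k[x_1,x_2,\dots]$ has infinite weak diagonal dimension.
Indeed, localize on both sides to the fraction field $K$. External products
become free modules over $K\otimes K$, while $K$ has infinite flat dimension
over this ring.
\end{example}

In the rest of this section $k$ and $A$ are countable, $\wdim A\le n$, and
$\cA=\tw A$. A morphism in the derived category of bimodules over a DG
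category is a {\it ghost} if it is zero on cohomology at every pair of
objects. Put $\nu=4n+4$.

\begin{lemma}\label{ghost}
Every composition of $\nu$ ghosts between $\cA$-bimodules is zero.
\end{lemma}

\begin{proof}
Since $\Perf(A)$ is countable, every $A$-module is a cone of a morphism
between direct summands of direct sums of perfect modules [Ne]. Call a
morphism of $A$-modules a phantom if its composition with every morphism
from a perfect module is zero. It follows that a composition of two phantoms
is zero.

Identify $\cA$-bimodules with $A$-bimodules. If $M$ is a direct summand of a
sum of perfect modules, then $M\otimes^{\mathbf L}_A(-)$ takes ghosts to
phantoms, so it kills compositions of two ghosts. If the outer terms of an
exact triangle of functors kill compositions of $a$ and $b$ ghosts
respectively, then the middle term kills compositions of $a+b$ ghosts.
Therefore $(M'\otimes M)\otimes^{\mathbf L}_A(-)$ kills compositions of four
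ghosts for all $M',M$. Hence $A\otimes^{\mathbf L}_A(-)$ kills compositions
of $4(n+1)$ ghosts.
\end{proof}

\begin{prop}\label{length}
There is an integer $\ell$, depending only on $n$, such that $\cA$ is
equivalent to the colimit of a sequence of DG categories of length
$\le\ell$.
\end{prop}

\begin{proof}
Let $R$ be the discrete category on the objects of $\cA$, and let
$\cA^+=R\oplus\cA$ be obtained by adjoining new identities. The old
identities $e_a$ are idempotents of $\cA^+$. They split an $\cA^+$-bimodule
into an $\cA$-bimodule, two families of one-sided $\cA$-modules and a family
of complexes. So Lemma \ref{ghost} holds for $\cA^+$ as well.

Let $\pi:P\to\cA^+$ be the cobar-bar resolution. It is freely generated over
$R$ by the spaces $V_j=\cA^{\otimes_Rj}[j-1]$, $j\ge1$. Its differential is
the sum of the internal differential, the splitting maps
$V_j\to\bigoplus_{a+b=j}V_aV_b$, and the multiplication maps
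$\mu:V_j\to V_{j-1}$. The functor $\pi$ is the identity on $V_1$ and kills
the other $V_j$. Let $P_m$ be generated by $V_1,\dots,V_m$. It has length
$\le2m$, since each complex $V_j$ takes two layers. Put
$I_m=\ker(P_m\to\cA^+)$, so that $P_m=R\oplus V_1\oplus I_m$ as a complex.

\medskip
{\it Step 1. The inclusion $I_m\to I_{m+1}$ is zero on cohomology.}
Without $\mu$, the complex $P$ contracts onto $R\oplus V_1$ by the homotopy
$$\eta([a][b_1|\dots|b_j]w)=\pm[a|b_1|\dots|b_j]w,$$
which is zero on all other words. With $\mu$, a contraction is
$\sum_i\pm\eta(\mu\eta)^i$. Start with a word in $P_m$. In each term of this
sum the first bracket has length $\le m+1$ and the others have length
$\le m$, because $\eta$ acts only on words whose first bracket has length
one. So the contraction maps $P_m$ to $P_{m+1}$, and the claim follows.

\medskip
For $a\le b<2a$ and $j\ge b-a$ consider the $P_j$-bimodule
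$$E_j[a,b]=P_j\otimes_R(V_a\oplus\dots\oplus V_b)\otimes_RP_j.$$
Its differential on generators consists of the terms of $d$ which have a
factor in $V_{\ge a}$. Such a term has only one such factor, and its other
factor, if any, is in $V_{\le b-a}$. Put $s=3\nu+1$ and $m=s+\nu$. For
$j\ge\nu$ let
$$\rho_j:E_j[s+1,m+1]\longrightarrow E_j[m+1,m+\nu+1]$$
be the closed map which is the identity on $V_{m+1}$ and zero on the other
generators.

\medskip
{\it Step 2. The map $\rho_s$ is homotopic to zero.}
After extension of scalars to $\cA^+$, the bimodules $E_j[a,b]$ become the
stupid truncations $E[a,b]$ of the (shifted) bar resolution of $\cA^+$. The
augmented bar resolution has a $k$-linear contraction compatible with the
internal differential. So for $a<b$ the cohomology of $E[a,b]$ is that of
the cokernel in position $a$ plus that of the kernel in position $b$. The
natural map $E[a,b]\to E[a+1,b+1]$ kills both parts. Thus $\rho_\nu$ becomes
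a composition of $\nu$ ghosts between semi-free bimodules, and so becomes
homotopic to zero.

Let $H_j$ be the complex of $P_j$-bimodule maps from the source of $\rho_j$
to its target. It surjects onto the corresponding complex over $\cA^+$.
Denote the kernel by $K_j$. We have shown that $\rho_\nu$ is cohomologous to
a cycle in $K_\nu$. Filter $K_j$ by the difference of the positions in the
target and in the source. There are $2\nu+1$ graded pieces. They are
products of sums of tensor-Hom constructions over $k$ applied to
$$\ker\big(P_j^{\op}\otimes P_j\to(\cA^+)^{\op}\otimes\cA^+\big).$$
By Step 1 the map $K_j\to K_{j+1}$ is zero on the cohomology of each graded
piece. Hence $K_\nu\to K_{3\nu+1}$ is zero on cohomology, as required.

\medskip
{\it Step 3. There is a DG functor $\phi:P_{m+1}\to P_m$ over $\cA^+$ which
is the identity on $P_s$.}
Let $\phi_0:P_{m+\nu+1}\to P_m$ be the functor of graded categories which is
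the identity on $P_m$ and kills $V_j$ for $j>m$. The defect
$c=d\phi_0-\phi_0d$ takes values in $I_m$ and vanishes on $P_m$. Since
$m+\nu+1<2(s+1)$, the words with at most one factor in $V_{>s}$ form a
subcomplex of $P_{m+\nu+1}$. It is an extension of $E_s[s+1,m+\nu+1]$ by
$P_s$. On this subcomplex $c$ is a closed map of $P_s$-bimodules, and it
factors through $E_s[m+1,m+\nu+1]$.

So the map which $c$ induces on $E_s[s+1,m+1]$ factors through $\rho_s$. By
Step 2 it equals $d\beta-\beta d$ for a bimodule map
$\beta:E_s[s+1,m+1]\to I_m$ of degree zero. Define $\phi=\phi_0-\beta$ on
$V_{s+1},\dots,V_{m+1}$. The differentials of these generators have at most
one factor in $V_{>s}$, so $\phi$ commutes with $d$. Also $\pi\phi=\pi$.

\medskip
The restriction $\psi:P_m\to P_m$ of $\phi$ is zero on the cohomology of
$I_m$ by Step 1. So the colimit of $P_m$ along $\psi$ is quasi-equivalent to
$\cA^+$. Finally, $\cA$ is the quotient of $\cA^+$ by the cones of the
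$e_a$. The morphisms $[e_a]\in V_1$ are fixed by $\psi$, and killing their
cones in $P_m$ takes three more layers. Thus we can take $\ell=2m+3$.
\end{proof}

\section{Definition of a resolution of finite type}

A DG algebra is of {\it finite type} if it is a homotopy retract of a finite
cell algebra. This property is Morita invariant. It implies smoothness, and
it holds for smooth and proper algebras and for the endomorphism algebra of
the sum of the objects of a finite cell category [TV].

\begin{defi}\label{def}
A {\rm categorical resolution of finite type} of a DG algebra $A$ consists
of a DG algebra $B$ of finite type and a bimodule
$X\in D(A^{\op}\otimes B)$, perfect over $B$, such that
$(-)\otimes^{\mathbf L}_AX$ is full and faithful on $\Perf(A)$.
\end{defi}

The functor is then full and faithful on all of $D(A)$ ([Lu], Lemma 2.13).
Such a resolution exists if and only if $A$ is quasi-isomorphic to
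$\RHom_B(X,X)$ for a perfect module $X$ over some $B$ of finite type.

\begin{prop}\label{nec}
Let $k$ be any field, and let $A$ have a resolution of finite type. Then
$A\simeq A_0\otimes_{k_0}k$, where $k_0\subset k$ is finitely generated and
$A_0$ is a recursively presented DG $k_0$-algebra with $\wdim A_0<\infty$.
\end{prop}

\begin{proof}
The algebra $\RHom_B(B\oplus X,B\oplus X)$ is of finite type. So is
$k\times k$, hence the first algebra is also homotopically finitely
presented as an algebra under $k\times k$. In other words, the DG category
$\cB$ with the two objects $B,X$ is a homotopy retract of a finite cell
category $F$ on these objects. Therefore $\cB$ is quasi-equivalent to the
colimit of $F$ along a DG endofunctor.

Both $F$ and this endofunctor are defined over a finitely generated field
$k_0$. Let $\cB_0$ be the colimit over $k_0$, and put
$A_0=\End_{\cB_0}(X)$. This algebra has computable operations and
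recursively enumerable equality, so it is recursively presented.

If $F$ has length $\le\ell$, its diagonal is an $(\ell+1)$-fold extension of
sums of shifted free bimodules. The diagonal of $\cB_0$ is the homotopy
colimit of a sequence of bimodules induced from that of $F$. So it is a
$(2\ell+2)$-fold extension of sums of shifted free bimodules. Evaluating at
$(X,X)$ gives $\wdim A_0\le2\ell+1$.
\end{proof}

\section{Two auxiliary constructions}

In this section $k$ is an infinite finitely generated field.

\subsection{Presentations of bounded complexity}

\begin{prop}\label{blocks}
Let $T$ be a directed category. There exist finitely many finite dimensional
$T$-modules $P_\alpha$, including the representable ones, a finite set
$\Sigma$ of closed morphisms $P_\alpha\to P_{\alpha'}[j]$, and integers
$g,b$ with the following property. For every finite dimensional $T$-module
$M$ there is an exact sequence of DG modules
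$$0\to C_g\to\dots\to C_0\to M\to0$$
such that

a) each $C_l$ is a countable direct sum of modules $P_\alpha[j]$, called
{\rm blocks};

b) the restriction of $C_l\to C_{l-1}$ to a block has at most $b$ nonzero
components, and these are shifts of elements of $\Sigma$;

c) every closed morphism $P_\alpha\to M$ of degree zero is the restriction
of $C_0\to M$ to a block;

d) an algorithm lists the blocks and the maps on them, given $M$.
\end{prop}

\begin{proof}
DG $T$-modules are the same as graded modules over a finite dimensional
graded algebra $\Lambda$, obtained from $T$ by adjoining the operator
$m\mapsto(-1)^{|m|}dm$. By Iyama's theorem [Iy], any finite dimensional
$\Lambda$-module $Q_0$ is a direct summand of a finite dimensional module
$Q$ such that $\Gamma=\End_\Lambda(Q)$ has finite global dimension. Namely,
$Q=\bigoplus Q_i$ with $Q_{i+1}=\operatorname{rad}(\End Q_i)Q_i$. We take
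$Q_0=\Lambda\oplus T$. Then $Q$ and $\Gamma$ are graded.

Let $P_\alpha$ be the graded indecomposable summands of $Q$, and let
$\Gamma_\alpha=\Hom_\Lambda(Q,P_\alpha)$. Multiplication by the idempotent
of the summand $\Lambda\subset Q$ is an exact functor. It takes
$\Hom_\Lambda(Q,M)$ to $M$, and in particular $\Gamma_\alpha$ to $P_\alpha$.
So it suffices to resolve finite dimensional graded $\Gamma$-modules $V$ by
blocks $\Gamma_\alpha[j]$.

Consider the abelian category of functors, not necessarily additive, from
finite dimensional graded $\Gamma$-modules to graded $\Gamma$-modules which
commute with the shift. By the Yoneda lemma it has the finitely generated
projective generators
$$E_{U,\alpha}(V)=\bigoplus_{j\in\bbZ}k[\Hom(U[j],V)]\otimes\Gamma_\alpha[j].$$
Here $k[-]$ denotes the vector space with the given basis. We claim that the
functor $V\mapsto V$ is of type $FP_\infty$, i.e. it has a resolution by
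finite sums of the $E_{U,\alpha}$.

The Breen--Deligne theorem ([Sch], Lecture IV and its appendix) says that an
abelian group $G$ has a resolution, functorial in $G$, whose terms are
finite sums of groups $\bbZ[G^r]$. Apply it to the graded components of $V$
and tensor with $\Gamma$ over $\bbZ$. This gives a complex of finitely
generated projective functors which computes
$V\otimes^{\mathbf L}_{\bbZ}\Gamma$. Let $k'$ be the prime field and put
$\Theta(V)=V\otimes_{k'}\Gamma$. In characteristic zero our complex resolves
$\Theta$. In characteristic $p$ its homology is $\Theta$ in degrees $0$ and
$1$. Then $\Theta$ is of type $FP_1$, and if it is of type $FP_i$, it is of
type $FP_{i+2}$. In both cases $\Theta$ is of type $FP_\infty$.

The ring $\Gamma^{\op}\otimes_{k'}\Gamma$ is noetherian, because $k$ is
finitely generated. So $\Gamma$ has a resolution by finitely generated
graded free modules over this ring. The resolution splits as a complex of
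left $\Gamma$-modules. Applying $V\otimes_\Gamma(-)$ we resolve the functor
$V\mapsto V$ by finite sums of shifts of $\Theta$. The claim follows.

Choose a resolution by finite sums of the $E_{U,\alpha}$ whose augmentation
includes the evaluation maps $E_{\Gamma_\alpha,\alpha}(V)\to V$. This will
give c). By the Yoneda lemma, a morphism $E_{U',\alpha'}\to E_{U,\alpha}$ is
a finite sum $\sum[\lambda_i]\otimes q_i$, where $\lambda_i:U[j_i]\to U'$
and $q_i:\Gamma_{\alpha'}\to\Gamma_\alpha[j_i]$. It sends the block indexed
by $\varphi:U'[j]\to V$ to the blocks indexed by $\varphi\lambda_i[j]$,
through the maps $q_i[j]$. So b) holds in any fixed range of degrees, with
$\Sigma$ consisting of the partial sums of the $q_i$.

It remains to truncate. Let $g=\operatorname{gl.dim}\Gamma+2$. The image $Z$
of $C_g\to C_{g-1}$ is a direct summand of $C_{g-1}$. Go through the blocks
of $C_g$ in order. Keep a block if its image in
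$C_{g-1}/C_{g-1}\operatorname{rad}\Gamma$ is not contained in the sum of the
images of the blocks already kept. Each block has a simple top and the
radical is nilpotent, so the sum of the retained blocks maps isomorphically
onto $Z$. The first $g+1$ terms of the resolution are given by finite data,
and the selection is done by linear algebra. This proves d).
\end{proof}

\subsection{Infinitely many exceptional objects}

\begin{lemma}\label{points}
There exist an affine space or a torus $Y$, an automorphism $\sigma$ of $Y$,
rational points $y_n=\sigma^n(y_0)$, $n\in\bbZ$, disjoint sets of closed
points $\Omega_n\ni y_n$, a category $\cW\in\fF$ with an autoequivalence
$\sigma$, and an equivariant functor $\Ind:\Perf(Y)\to\cW$ with the
following properties. Put $\delta_n=\Ind\mathcal O_{y_n}$.

a) $\End(\delta_n)\simeq k$.

b) The complex $\Res\delta_n$ is in the localizing subcategory generated by
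the $\mathcal O_z$, $z\in\Omega_n$. For such $z$ the object
$\Ind\mathcal O_z$ is a finite sum of copies of $\delta_n$.

c) Every recursively enumerable set $R\subset\bbZ^r$ is the projection to
the first $r$ coordinates of a set $D\subset\bbZ^q$ for which there is a
closed subscheme $V\subset Y^q$ such that $y_u\in V$ if $u\in D$, and
$V\cap\Omega_u=\emptyset$ if $u\notin D$.

Here $y_u=(y_{u_1},\dots,y_{u_q})$, and $\Omega_u$ is the set of closed
points of $Y^q$ whose $i$-th projection lies in $\Omega_{u_i}$ for every
$i$.
\end{lemma}

\begin{proof}
By Matiyasevich's theorem [Ma], $R$ is the projection of the set of integer
zeros of a polynomial with integer coefficients.

In characteristic zero let $Y=\operatorname{Spec}k[x]$, $y_n=n$ and
$\Omega_n=\{n\}$. Let $\cW$ be the Weyl algebra, with $\sigma$ the
translation and $\Ind$ the extension of scalars. It has the finite cell
resolution $k\langle x,\partial,h\rangle$, $dh=[\partial,x]-1$. We have
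$\delta_n\cong k[\partial]$, on which $x-n$ acts as $\pm d/d\partial$. This
operator is locally nilpotent and surjective with kernel $k$, which gives a)
and b). In c) let $V$ be the hypersurface defined by the polynomial.

In characteristic $p$ choose $t\in k$ transcendental over $\mathbb F_p$ and
put
$$Y=\mathbb G_m^3,\qquad\sigma(a,b,c)=(a,ab,ab^2c),\qquad
y_n=(t,t^n,t^{n^2}).$$
The $k$-morphism $\phi(a,b,c)=(a^p,b^p,c^p)$ commutes with $\sigma$. The
category $\Perf(Y)=\tw\mathcal O(Y)$ is in $\fF$. Let $\cW$ be the mapping
torus of its endofunctor $\phi_*$. Let $\Omega_n$ consist of the closed
points underlying $(t^e,t^{ne},t^{n^2e})$, $e\in p^{\bbZ}$.

The points $\phi^m(y_n)$ are distinct. So by \eqref{torus} the cohomology of
$\End(\delta_n)$ is the colimit of the exterior algebras of the tangent
spaces at these points. The transition maps are induced by $d\phi=0$. This
proves a). Formula \eqref{torus} also presents $\Res\delta_n$ as a sum of
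colimits of the complexes
$\RHom(\phi^m_*\mathcal O,\mathcal O_{\phi^{m+j}(y_n)})$, which have finite
length and are supported on $\Omega_n$. For $z\in\Omega_n$ and large $m$ the
sheaf $\phi^m_*\mathcal O_z$ is a sum of copies of
$\phi^i_*\mathcal O_{y_n}$ for some $i$. This proves b).

For c), introduce new variables and use $2uv=(u+v)^2-u^2-v^2$. We may then
assume that $D$ is given by equations
$\alpha+\sum\beta_iu_i+\sum\gamma_iu_i^2=0$ with integer coefficients.
Define $V$ by $a_1=\dots=a_q$ and the corresponding equations
$a_1^\alpha\prod b_i^{\beta_i}c_i^{\gamma_i}=1$. At a point of $\Omega_u$
the first equations say that the exponents $e$ agree, and then the others
say that $u\in D$.
\end{proof}

By b) and adjunction, $\Hom(\delta_m,\delta_n)$ is acyclic for $m\ne n$. Let
$\cW'\in\fF$ be the mapping torus of $\sigma$, and write $a\mapsto\bar a$
for the functor $\cW\to\cW'$. All the objects $\bar\delta_n$ are isomorphic
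to $\omega=\bar\delta_0$. By \eqref{torus}, $\End(\omega)\simeq k$, and the
restriction of $\omega$ to $Y$ is $\bigoplus_n\Res\delta_n$. For
$w\in\bbZ^r$ put $\delta_w=\delta_{w_1}\otimes\dots\otimes\delta_{w_r}$.

\begin{prop}\label{kill}
Let $F\in\fF$, let $\Phi:\cW^{\otimes r}\to F$ be a functor, and let
$R\subset\bbZ^r$ be recursively enumerable. Then
$F/\{\Phi(\delta_w)\}_{w\in R}$ is benign.
\end{prop}

\begin{proof}
Choose $D$ and $V\subset Y^q$ as in Lemma \ref{points}c). Let
$V'\subset Y^r\times Y^q$ be the graph of the projection $V\to Y^r$. Put
$$\cU=\cW^{\otimes r}\otimes\cW'^{\otimes q},\qquad Z=\Ind\mathcal O_{V'}.$$
The functor $j:\cW^{\otimes r}\to\cU$, $j(M)=M\otimes\omega^{\otimes q}$, is
an embedding. We claim that it induces an embedding
\begin{equation}\label{emb}
\cW^{\otimes r}/\{\delta_w\}_{w\in R}\longrightarrow\cU/Z.
\end{equation}
By Lemma \ref{quot}a) it suffices to check two things.

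First, for $w\in R$ the object $j(\delta_w)$ is in the thick subcategory
generated by $Z$. Indeed, choose $u\in D$ over $w$. Then $j(\delta_w)$ is
induced from the skyscraper at $(y_w,y_u)\in V'$. On an affine variety this
skyscraper is in the thick subcategory generated by $\mathcal O_{V'}$.

Second, if $M\in D(\cW^{\otimes r})$ satisfies $\RHom(\delta_w,M)=0$ for all
$w\in R$, then $\RHom(Z,jM)=0$. By adjunction and Lemma \ref{points}b), it
is enough to show that
$$\RHom(\mathcal O_{V'},\Res M\boxtimes\mathcal O_z)=0
\qquad\text{for }z\in\Omega_u,\ u\in\bbZ^q.$$
This is clear if $z\notin V$. If $z\in V$, then $u\in D$, so its projection
$w$ is in $R$. The complex in question is $\RHom(G,\Res M)$, where
$G\in\Perf(Y^r)$ is dual to the direct image of
$\mathcal O_{V'}^\vee\otimes^{\mathbf L}(\mathcal O\boxtimes\mathcal O_z)$.
The complex $G$ is supported at one point of $\Omega_w$. By Lemma
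\ref{points}b), $\Ind G$ is in the thick subcategory generated by
$\delta_w$. So $\RHom(G,\Res M)=0$, and the claim is proved.

Let $F'\in\fF$ be the homotopy pushout of
$F\leftarrow\cW^{\otimes r}\to\cU/Z$. The functor
$F/\{\Phi(\delta_w)\}\to F'$ is a homotopy pushout of \eqref{emb}, hence an
embedding by Lemma \ref{quot}c). It is recursive: the functor $F\to F'$ is
given by finite data, and contractions of the images of the $\Phi(\delta_w)$
are found by enumeration.
\end{proof}

Finally, let $\cK\in\fF$ be obtained from $\cW\sqcup\cW'$ by freely
adjoining a natural transformation $\bar a\to a$. Thus
$\Hom_{\cK}(a',a)=\Hom_{\cW'}(a',\bar a)$ and $\Hom_{\cK}(a,a')=0$ for
$a\in\cW$, $a'\in\cW'$. Let $\Pi$ be the poset $\{*\}\sqcup\mathbb N$ whose
only relations are $*<n$, and let $k\Pi$ be its linearization. The morphisms
$\omega\simeq\bar\delta_n\to\delta_n$ define a recursive embedding
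\begin{equation}\label{star}
k\Pi\longrightarrow\cK,\qquad *\mapsto\omega,\quad n\mapsto\delta_n.
\end{equation}

\section{Existence of resolutions of finite type}

\begin{theo}\label{main}
Let $k$ be a field which is not algebraic over a finite field.

a) A DG $k$-algebra $A$ has a categorical resolution of finite type if and
only if $A\simeq A_0\otimes_{k_0}k$, where $k_0\subset k$ is finitely
generated and $A_0$ is a recursively presented DG $k_0$-algebra with
$\wdim A_0<\infty$.

b) Assume that $k$ is finitely generated. For every $n$ there exist a smooth
projective variety $Z_n$, which is a tower of projective bundles, and an
object $S_n\in\Perf(Z_n)$ with the following property. Every recursively
presented DG algebra $A$ with $\wdim A\le n$ is quasi-isomorphic to the
endomorphism algebra of an object of $\Perf(Z_n)/S_n$. In particular, one DG
algebra of finite type resolves all of them.
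\end{theo}

The theorem follows from Proposition \ref{length} and the next result, which
is proved in Subsection 6.1.

\begin{prop}\label{closure}
Let $k$ be infinite and finitely generated, and let $C$ be benign. Then the
following categories are benign:

a) $C[M_i]$, for a recursive family of objects $M_i\in\tw C$;

b) $C/S$, for a recursive family $S$ of objects of $\tw C$;

c) the result of attaching a recursive layer of cells to $C$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity in a) is Proposition \ref{nec}. For the sufficiency we may
enlarge $k_0$ so that it is infinite. Resolutions of finite type are
preserved by extension of the field, and $\Perf(Z_n)/S_n$ is of finite type.
So it remains to prove b).

Let $\ell$ be the integer of Proposition \ref{length}. Fix a recursive
presentation of $A$, and let $A_j\subset A$ be generated by the first $j$
cells. We claim that for every $j$ there exist $j'>j$, a finite cell
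category $F$ of length $\le\ell$, functors
$$A_j\longrightarrow F\longrightarrow A_{j'},$$
and a homotopy between their composition and the inclusion. Indeed, $A_j$
has finitely many cells. So by Proposition \ref{length} the functor
$A_j\to\tw A$ factors up to homotopy through a category of length $\le\ell$,
and then through a finite cell subcategory $F$ of it. The functor
$F\to\tw A$ and the homotopy involve only finitely many cells of $A$.

These are finite data whose validity can be checked, so they can be found by
enumeration. Repeating the search starting from $j'$, we get a recursive
sequence of functors $F_1\to F_2\to\cdots$ between finite cell categories of
length $\le\ell$. It is interleaved with the sequence $A_j$, so its homotopy
colimit is equivalent to $A$.

Now run this procedure in parallel for all algorithms, stopping any run
whose output fails to be a presentation. Each run yields a finite or
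infinite sequence $(F_i)$. Let $C$ be the disjoint union of the homotopy
colimits of all these sequences. By the cylinder construction, $C$ is
obtained from the empty category by adjoining isolated objects, attaching
$2\ell+1$ layers of cells, and passing to a quotient. All the families
involved are recursive. Adjoining isolated objects is the case $M_i=0$ of
Proposition \ref{closure}a). Hence $C$ is benign.

By Lemma \ref{ext}c), $C$ embeds in $T/S$ with $T$ directed and $S$ finite.
By Orlov's theorem ([Or1], Section 5), a proper DG category with a full
exceptional collection embeds in $\Perf(Z_n)$ for a tower of projective
bundles $Z_n$. Apply this to $T$, and let $S_n$ be the image of the sum of
the objects of $S$. By Lemma \ref{quot}b), $C$ embeds in $\Perf(Z_n)/S_n$.
So does every $A$ as in b).
\end{proof}

\subsection{Proof of Proposition \ref{closure}}

The main point is the following lemma.

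\begin{lemma}\label{core}
Let $T$ be directed and let $M_i\in\tw T$ be a recursive family. Then
$T[M_i]$ is benign. If $\iota_i:t_i\to M_i$ is a recursive family of closed
morphisms of degree zero, where the $t_i$ are objects of $T$, then the
quotient of $T[M_i]$ by the cones of the compositions $t_i\to M_i\to z_i$ is
also benign.
\end{lemma}

\begin{proof}
Resolve each $M_i$ as in Proposition \ref{blocks}. The total complex
$\tilde M_i$ of the resolution is quasi-isomorphic to $M_i$. We say that a
block $P_\alpha[j]\subset C_l$ has {\it level} $l$ and {\it position} $j$. A
set of blocks is {\it closed} if it spans a subcomplex of $\tilde M_i$. By
Proposition \ref{blocks}b) there is an integer $v\ge2$, independent of $i$,
such that the smallest closed set containing a given block has at most $v$
elements, and their positions lie in an interval of at most $v$ integers.

Let $I_i$ be the set of pairs $(K,J)$, where $J$ is a nonempty interval of
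at most $v$ integers, and $K$ is a possibly empty closed set of at most $v$
blocks of $\tilde M_i$ with positions in $J$. Order $I_i$ by inclusion. The
{\it rank} $|K|+|J|$ is a strictly increasing function with values in
$\{1,\dots,h\}$, where $h=2v$. Let $X_i$ be the poset of nonempty chains in
$I_i$, and put $X=\bigsqcup X_i$. For $x\in X_i$ let $N_x\subset\tilde M_i$
be the subcomplex spanned by the blocks of the largest element of $x$.

\medskip
{\it Step 1. The poset $X_i$ is contractible, and
$\hocolim_{x\in X_i}N_x\simeq M_i$.}
The nerve of $X_i$ is the barycentric subdivision of the nerve of $I_i$. The
map $(K,J)\mapsto(\emptyset,J)$ is a deformation retraction of $I_i$ onto
the poset of nonempty intervals of at most $v$ integers. Since $v\ge2$, that
poset is homotopy equivalent to the real line.

For the second assertion filter the diagram $N_x$ by level. The graded
pieces are direct sums, over blocks $c$, of diagrams which equal $c$ on the
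upper subset $X_c=\{x:c\subset N_x\}$ and vanish elsewhere. So it suffices
to see that $X_c$ is contractible. Let $I_c\subset I_i$ consist of the pairs
with $c\in K$. The map $x\mapsto x\cap I_c$ is a deformation retraction of
$X_c$ onto the poset of nonempty chains in $I_c$. By the choice of $v$, the
poset $I_c$ has a least element.

\medskip
Let $\cC$ be the category $T$ with the new objects $x\in X$, where
$$\Hom(t,x)=N_x(t),\qquad\Hom(x,x')=k\ \text{ for }x\subset x',$$
and there are no other new morphisms. Let $S$ be the set of cones of the
morphisms $x\to x'$, $x\subset x'$.

\medskip
{\it Step 2. The functor $\cC\to T[M_i]$ which sends $X_i$ to $z_i$ induces
an equivalence $\cC/S\simeq T[M_i]$.}
Let $L_i\in D(\cC)$ be the homotopy colimit of the representable modules
$x\in X_i$. Its value at $t\in T$ is $M_i(t)$ by Step 1. Its value at
$x\in X_i$ is the homology of the poset $\{x'\supset x\}$, which is $k$. It
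vanishes on the rest of $X$. Thus $L_i\simeq\Res z_i$, and in particular
$\RHom(S,L_i)=0$.

Modulo the localizing subcategory generated by $S$, all arrows of the
diagram $X_i$ become isomorphisms. Since $X_i$ is contractible, so do the
morphisms $x\to L_i$. By Lemma \ref{quot}a),
$\Hom_{\cC/S}(-,x)\simeq\Res z_i$ for $x\in X_i$. The representable module
$t\in T$ is already the restriction of $t\in T[M_i]$, so it is right
orthogonal to $S$. This proves Step 2.

\medskip
{\it Step 3. The category $\cC$ embeds in a member of $\fF$.}
Order the blocks of each $\tilde M_i$ as they are listed. The {\it type} of
a chain $(K_0,J_0)<\dots<(K_e,J_e)$ consists of the following data: the
intervals $J_a$; the ordered set $K_e$, up to isomorphism, with its subsets
$K_a$; the module $P_\alpha$, level and position of each block of $K_e$; and
the components of the differential between these blocks. The data are taken
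up to a simultaneous even translation of the positions and intervals. By
Proposition \ref{blocks}b) there are only finitely many types.

Normalize each type $\tau$ so that $J_e$ begins at $0$ or $1$, and let
$N_\tau$ be the corresponding finite dimensional module. A chain $x$ of type
$\tau(x)$ then has $N_x=N_{\tau(x)}[o(x)]$, where $o(x)$ is the even
translation involved. Write $\tau\le\tau'$ if a chain of type $\tau'$ has a
subchain of type $\tau$. The subchain is unique, since it is determined by
its set of ranks. So we get a well defined even integer $o(\tau,\tau')$ and
an inclusion $N_\tau[o(\tau,\tau')]\to N_{\tau'}$. These are compatible with
composition.

Let $\cG$ be the category $T$ with the types as new objects. Put
$\Hom(t,\tau)=N_\tau(t)$. For $\tau\le\tau'$ let $\Hom(\tau,\tau')$ be
spanned by one morphism, of degree zero as a morphism
$\tau[o(\tau,\tau')]\to\tau'$, which acts by the inclusion above. There are
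no other new morphisms. The category $\cG$ is directed.

Number the elements of $\bigsqcup I_i$ by distinct natural numbers as they
are listed. To a chain $x$ assign the element $\epsilon(x)\in\Pi^h$ whose
$a$-th coordinate is the number of the element of rank $a$ in $x$, or $*$ if
there is none. Then $\epsilon(x)\le\epsilon(x')$ if and only if
$x\subset x'$. Hence
$$t\mapsto(*,\dots,*)\otimes t,\qquad
x\mapsto\epsilon(x)\otimes\tau(x)[o(x)]$$
identifies $\cC$ with a full subcategory of
$\tw((k\Pi)^{\otimes h}\otimes\cG)$. Using \eqref{star} we get a recursive
embedding
$$\cC\longrightarrow F=\cK^{\otimes h}\otimes\cG\in\fF.$$

\medskip
{\it Step 4. The category $F/S$ is benign.}
Fix types $\tau\le\tau'$, and let $r$ be the number of ranks of $\tau'$.
Define $\Phi:\cW^{\otimes r}\to F$ as follows. Index the factors of
$\cW^{\otimes r}$ by the ranks of $\tau'$. Send $\bigotimes b_a$ to the cone
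of the tensor product of the morphism $\tau[o(\tau,\tau')]\to\tau'$ with the
following $h$ morphisms of $\cK$:
$$\begin{array}{ll}
\mathrm{id}:b_a\to b_a&\text{if $a$ is a rank of $\tau$},\\
\bar b_a\to b_a&\text{if $a$ is a rank of $\tau'$ but not of $\tau$},\\
\mathrm{id}:\omega\to\omega&\text{otherwise}.
\end{array}$$
Let $x\subset x'$ have the types $\tau,\tau'$, and let $w\in\bbZ^r$ list the
numbers of the elements of $x'$. Then the image of $\Cone(x\to x')$ in $F$
is isomorphic to a shift of $\Phi(\delta_w)$. The set of all $w$ which occur
is recursively enumerable. There are finitely many pairs $\tau\le\tau'$.
Apply Proposition \ref{kill} to them one after another, each time composing
the remaining functors $\Phi$ with the functor obtained and using Lemma
\ref{quot}b). This proves Step 4.

\medskip
Steps 2--4 show that $T[M_i]$ is benign. For the second assertion, use
Proposition \ref{blocks}c) to find a block $c_i$ of level and position zero
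on which the augmentation is $\iota_i$. Let $x_i$ be the chain with the
single element $(\{c_i\},\{0\})$. The morphism $t_i\to z_i$ is the image of
the morphism $t_i\to x_i$ given by the identity of $t_i$. The cones of the
latter morphisms again form finitely many families as in Step 4, with $r=1$
and with the object $t_i$, having no ranks, in place of $\tau$. So we may
add them to $S$.
\end{proof}

We now prove the proposition. Choose a recursive embedding $C\to T/S_0$ with
$T$ directed and $S_0$ finite.

a). The category $C[M_i]$ embeds in $T[M_i]/S_0$ by Lemma \ref{ext}a). So it
is benign by Lemma \ref{core}.

Next we prove c) in the special case where the morphisms $f_i:x_i\to y_i$
have only finitely many different targets. Shifting the $x_i$, we may assume
that the $f_i$ have degree zero. By Lemma \ref{ext}c) we may assume that the
$y_i$ are objects of $T$. Writing $f_i$ as a fraction and changing its
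source, we may assume that it comes from $\tw T$. Now apply Lemma
\ref{ext}b) and the second part of Lemma \ref{core}.

b). By Lemma \ref{quot}b) it suffices to treat $C=T$. Let $T$ have $e$
objects. They form a full exceptional collection. So for each $s\in S$ we
can compute exact triangles
$$s_{j-1}\to s_j\to g_j,\qquad j=1,\dots,e,$$
where $s_0=0$, $s_e=s$, and each $g_j$ is a finite sum of shifts of objects
of $T$.

We attach $e$ layers in turn. Suppose that the identity of $s$ has been
lifted to a morphism $s\to s_j$. For $j=e$ there is nothing to do. Attach
cells along the components of the composition $s\to s_j\to g_j$, for all
$s\in S$ at once. Then the identity of $s$ lifts to $s_{j-1}$. Up to shift
the targets of these cells are objects of $T$. So the final category $T'$ is
benign by the special case of c).

Every $s\in S$ is zero in $T'$, so $T'\simeq T'/S$. On the other hand,
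$T'/S$ is obtained from $T/S$ by attaching cells whose sources are
contractible. This does not change the category. Indeed, filter a complex of
morphisms by the number of new cells; every graded piece after the first has
an acyclic tensor factor. Hence $T/S\simeq T'$ is benign.

c). The general case follows from a), b) and Lemma \ref{ext}b). This proves
Proposition \ref{closure}, and with it Theorem \ref{main}. \qed

\subsection{Consequences of Theorem \ref{main}}

\begin{cor}
Let $k$ be infinite and finitely generated. The categories $\Perf(X)$, for
all smooth quasi-projective $k$-varieties $X$ of dimension $\le n$, are full
subcategories of $\Perf(B)$ for one DG algebra $B$ of finite type.
\end{cor}

\begin{proof}
The \v Cech model of the endomorphism algebra of a generator is recursively
presented. Apply Example \ref{dimex}b) and Theorem \ref{main}b).
\end{proof}

Efimov showed that a DG category of finite type need not be a quotient of a
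smooth and proper one [Ef2]. This cannot be detected by its full
subcategories.

\begin{cor}
If $k$ is not algebraic over a finite field, then every DG algebra of finite
type embeds in $\Perf(Z)/S$ for a smooth projective rational variety $Z$ and
a single object $S$.
\end{cor}

\begin{proof}
Use Proposition \ref{nec}, Theorem \ref{main}b), and extension of the field.
\end{proof}

The theorem applies to algebras which are far from finitely generated. The
field $\overline{\bbQ}$ is recursively presented. It is a countable union of
separable algebras, so it has projective dimension at most one as a bimodule
over $\bbQ$. Hence it is the derived endomorphism algebra of a perfect
module over a DG $\bbQ$-algebra of finite type. The same holds for the
function field of any variety over $\bbQ$.

Neither condition of the theorem implies the other. The algebra
$\bbQ[x_1,x_2,\dots]$ is recursively presented and has infinite dimension by
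Example \ref{dimex}c). The algebra $\bbQ[x][(x-n)^{-1}:n\in R]$ is smooth
for every $R\subset\bbZ$. It is recursively presented only if $R$ is
recursively enumerable, because $R$ is the set of integers $n$ for which
$x-n$ is invertible.

The restriction on the field is used only in Lemma \ref{points}, where in
characteristic $p$ we need an element of $k^*$ of infinite order. We do not
know how to avoid it.

\medskip
\noindent{\bf Question.} Does Theorem \ref{main} hold over finite fields?

\begin{thebibliography}{NRS}

\bibitem[BF]{BF} M.~Ballard, D.~Favero, Hochschild dimensions of tilting
objects, IMRN (2012).

\bibitem[BM]{BM} L.~Bartholdi, R.~Mikhailov, Every countable group embeds in
a group of type $\mathrm{FP}_n$, arXiv:2609.37562.

\bibitem[Be]{Be} V.~Ya.~Belyaev, Subrings of finitely presented associative
rings, Algebra i Logika 17 (1978), 627--638.

\bibitem[Dr]{Dr} V.~Drinfeld, DG quotients of DG categories, J. Algebra 272
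(2004).

\bibitem[Ef1]{Ef1} A.~I.~Efimov, Homotopy finiteness of some DG categories
from algebraic geometry, J. Eur. Math. Soc. 22 (2020).

\bibitem[Ef2]{Ef2} A.~I.~Efimov, Categorical smooth compactifications and
generalized Hodge-to-de Rham degeneration, Invent. Math. 222 (2020).

\bibitem[EL]{EL} A.~Elagin, V.~A.~Lunts, Three notions of dimension for
triangulated categories, arXiv:1901.09461.

\bibitem[Hi]{Hi} G.~Higman, Subgroups of finitely presented groups, Proc.
Roy. Soc. London Ser. A 262 (1961), 455--475.

\bibitem[Iy]{Iy} O.~Iyama, Finiteness of representation dimension, Proc.
Amer. Math. Soc. 131 (2003).

\bibitem[KL]{KL} A.~Kuznetsov, V.~A.~Lunts, Categorical resolutions of
irrational singularities, IMRN (2015).

\bibitem[LS]{LS} Y.~Liu, Y.~Shen, A counterexample to DG version of Han's
conjecture, arXiv:2512.12460.

\bibitem[Lu]{Lu} V.~A.~Lunts, Categorical resolution of singularities,
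J. Algebra 323 (2010).

\bibitem[LSc]{LSc} R.~Lyndon, P.~Schupp, Combinatorial group theory,
Springer, 1977.

\bibitem[Ma]{Ma} Yu.~V.~Matiyasevich, Enumerable sets are Diophantine, Dokl.
Akad. Nauk SSSR 191 (1970).

\bibitem[Ne]{Ne} A.~Neeman, On a theorem of Brown and Adams, Topology 36
(1997).

\bibitem[NRS]{NRS} A.~Neeman, A.~Ranicki, A.~Schofield, Representations of
algebras as universal localizations, arXiv:math/0205034.

\bibitem[OA]{OA} OpenAI, A universal group of type $F_\infty$, preprint
(2026), github.com/openai/math.

\bibitem[Or1]{Or1} D.~Orlov, Smooth and proper noncommutative schemes and
gluing of DG categories, Adv. Math. 302 (2016).

\bibitem[Or2]{Or2} D.~Orlov, Finite-dimensional differential graded algebras
and their geometric realizations, Adv. Math. 366 (2020).

\bibitem[Rou]{Rou} R.~Rouquier, Dimensions of triangulated categories,
J. K-Theory 1 (2008).

\bibitem[Sch]{Sch} P.~Scholze, Lectures on condensed mathematics, Bonn, 2019.

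\bibitem[TV]{TV} B.~To\"en, M.~Vaqui\'e, Moduli of objects in dg-categories,
Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem[Wa]{Wa} C.~T.~C.~Wall, Finiteness conditions for CW-complexes, Ann.
of Math. 81 (1965).

\end{thebibliography}

\end{document}
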